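\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\LL{{\mathbb L}}
\newcommand\ba{{\mathbf a}}
\newcommand\bb{{\mathbf b}}
\newcommand\bk{{\mathbf k}}
\newcommand\bn{{\mathbf n}}
\newcommand\bt{{\mathbf t}}
\newcommand\cE{{\mathcal E}}
\newcommand\rd{\,{\mathrm d}}
\newcommand\re{{\mathrm e}}
\newcommand\ri{{\mathrm i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\VTr}{\underline{Tr}}

\title[A short proof of the Kekulé instability]{A short proof of the Kekulé instability\\ in hexagonal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

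\begin{document}

\begin{abstract}
We consider the tight-binding model of graphene with three hopping amplitudes and a quadratic elastic energy. Gontier, Roussigné and Séré proved that its minimizers have Kekulé symmetry, and that they are distorted for a soft lattice and pristine for a rigid one. We derive these results from one determinant formula and a scaling argument, without perturbation theory or numerical input. The proof also shows that the two regimes are separated by a single critical rigidity.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A long half-filled chain of atoms gains energy by letting short and long bonds alternate. This effect, which goes back to Peierls~\cite{Pei55} and Fröhlich~\cite{Fro54}, was put on a rigorous footing by Kennedy and Lieb~\cite{KL87} and by Lieb and Nachtergaele~\cite{LN95}. Its counterpart in graphene is the Kekulé distortion, in which one bond in three becomes shorter and the unit cell is tripled, see for instance~\cite{Cha00}.

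Frank and Lieb~\cite{FL11} showed by reflection positivity that the lowest energy per atom of a honeycomb sheet is reached within a family of periodic configurations depending on three hopping amplitudes. For non-interacting electrons and a quadratic elastic energy, Gontier, Roussigné and Séré~\cite{GRS25} then studied the minimizers in this family. They proved that two of the amplitudes always coincide, and that the third one differs from them when the lattice is soft, but not when it is rigid. The purpose of this note is to give a shorter, self-contained proof of their two theorems.

\subsection{The Peierls energy of the honeycomb lattice}

Colour the hexagons of the honeycomb lattice with three colours, so that adjacent hexagons have different colours, and give each bond the colour missing from the two hexagons that it separates. Each atom then meets one bond of each colour. The configurations of~\cite{FL11} assign a hopping amplitude $t$, $u$ or $v$ to each bond according to its colour. We denote by $T = T(t,u,v)$ the corresponding weighted adjacency operator. In the Hückel, or Su--Schrieffer--Heeger~\cite{SSH79}, model, the energy per atom is
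\[
    \boxed{\cE(t,u,v) := - \VTr |T(t,u,v)| + \frac{\mu}{4}\left( (t-1)^2 + (u-1)^2 + (v-1)^2 \right).}
\]
Here $\VTr$ is the trace per atom, $\mu > 0$ is the rigidity of the lattice, and $(t,u,v)$ ranges over all of $\R^3$. A triple is \emph{Kekulé symmetric} (of O-type) if two of its entries are equal, and \emph{pristine} if all three are.

\subsection{Main results}

\begin{theorem}[Kekulé symmetry]\label{thm:sym}
Let $\mu > 0$. Then $\cE$ has a minimizer, and every minimizer satisfies $0 \le t = u \le v$, up to a permutation.
\end{theorem}

\begin{theorem}[Phase transition]\label{thm:trans}
There is $\mu_c \in (0,\infty)$ with the following properties.
\begin{enumerate}
    \item[(i)] If $0 < \mu < \mu_c$, every minimizer satisfies $t = u < v$ up to a permutation, and $0 \notin \sigma(T)$.
    \item[(ii)] If $\mu > \mu_c$, the minimizer is unique and pristine, and $0 \in \sigma(T)$.
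\end{enumerate}
\end{theorem}

These contain Theorems~1.1 and~1.2 of~\cite{GRS25}. There, (ii) is stated for $\mu \ge \mu_c'$ with a second constant $\mu_c' \ge \mu_c$, and a single threshold is conjectured. Theorem~\ref{thm:trans} shows that any $\mu_c' > \mu_c$ will do. We do not decide what happens at $\mu = \mu_c$, nor whether $\mu_c$ has the conjectured value $\approx 0.888$.

\medskip

The proof rests on two observations. The first is that the square of the Bloch Hamiltonian, on one sublattice, is a scalar plus three \emph{rank-one} matrices with weights $tu$, $tv$, $uv$. Its characteristic polynomial is therefore a combination of the elementary symmetric functions of these weights, with Gram determinants as coefficients (Lemma~\ref{lem:det}). This gives both Theorem~\ref{thm:sym} and the finiteness of $\mu_c$. It replaces the quartic equation, the trigonometric estimates and the Kagome spectrum used in~\cite{GRS25}. The second is that, on a sphere centred at the origin, $\mu$ only multiplies a linear term which is optimal at the pristine point. Hence there is one threshold, and one explicit trial state shows that it is positive. In~\cite{GRS25}, this last point comes from a second-order expansion at the Dirac cones, whose coefficient is evaluated numerically.

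Several ideas are borrowed. From~\cite{GRS25} we keep the splitting of $T^2$ into double hops, the two competitors of Section~\ref{sec:sym}, and the tangent bound on the square root in Section~\ref{sec:large}. Comparing $T^2$ with its average over translations is the idea of~\cite{KL87}. Comparing Hückel energies through characteristic polynomials is a classical use of Coulson's integral formula~\cite{Cou40}, see~\cite{Gut77}.

\medskip

The dimension enters through the integrability of the inverse of the pristine dispersion relation. This fails for a chain, in agreement with the fact that an infinite chain is distorted at every rigidity. The Appendix, which is not needed for the theorems, recovers two complements from~\cite{GRS25}: the extension of (ii) to all periods, and the lower bound on $\mu_c$ given by linear stability.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic facts on the tight-binding operator}\label{sec:facts}

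Throughout, we write $F(t,u,v) := \VTr|T(t,u,v)|$ and
\[
    p := t+u+v, \qquad q := tu+tv+uv, \qquad W := tuv, \qquad S := \sqrt{t^2+u^2+v^2}.
\]
We measure the distortion by the number $\Delta \ge 0$ defined by
\[
    \Delta^2 := \tfrac12 \left( (t-u)^2 + (t-v)^2 + (u-v)^2 \right) = S^2 - q = \tfrac12 (3S^2 - p^2).
\]
In this notation,
\begin{equation}\label{eq:energy}
    \cE = -F + \frac{\mu}{4} \left( S^2 - 2p + 3 \right).
\end{equation}

\subsection{The trace per atom}

For a periodic operator, $\VTr$ is the mean of the diagonal entries over a period cell. It does not depend on the choice of the cell, and it equals the normalised trace of the Bloch matrix averaged over the Brillouin zone.

The honeycomb has two atoms per cell of the lattice $\LL_2$ spanned by $\ba_1, \ba_2 = (\sqrt3/2, \pm 1/2)$. The operator $T$ is periodic under the sublattice $\LL_6$ spanned by $\bb_1 = 2\ba_1 - \ba_2$ and $\bb_2 = 2\ba_2 - \ba_1$, with six atoms per cell. Let $B_2$ and $B_6$ be the two Brillouin zones, seen as tori. With the labelling of~\cite{GRS25}, the Bloch matrix of $T$ at $\bk \in B_6$ is
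\[
    T(\bk) = \begin{pmatrix} 0 & A \\ A^* & 0 \end{pmatrix}, \qquad
    A = \begin{pmatrix} t & v z_1 & u \\ u & t & v z_2 \\ v z_3 & u & t \end{pmatrix},
\]
where $z_1 = \re^{-\ri \bk\cdot\bb_1}$, $z_2 = \re^{\ri \bk\cdot(\bb_1+\bb_2)}$ and $z_3 = \re^{-\ri \bk\cdot\bb_2}$, so that $z_1z_2z_3 = 1$. The eigenvalues of $T(\bk)$ are plus and minus the singular values of $A$. Since $\Tr AA^* = 3S^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:FS}
    F(t,u,v) = \frac13 \fint_{B_6} \Tr \sqrt{AA^*} \rd\bk \ \le\ S = F(0,0,S).
\end{equation}
In particular $\cE$ is continuous and coercive, so it has a minimizer.

\subsection{A determinant formula}

Fix $\bk \in B_6$ and consider the column vectors
\[
    w_1 := (1,1,1)^T, \qquad w_2 := (z_1, 1, \bar z_2)^T, \qquad w_3 := (\bar z_2, 1, z_3)^T.
\]
For $x \in \R^3$, we set $K(x) := x_1 w_1w_1^* + x_2 w_2w_2^* + x_3 w_3w_3^*$.

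\begin{lemma}\label{lem:det}
For all $t,u,v \in \R$, we have
\begin{equation}\label{eq:square}
    AA^* = \Delta^2 + K(tu, tv, uv).
\end{equation}
Moreover, there are numbers $0 \le \beta \le 3\alpha$ depending only on $\bk$, with $\alpha > 0$ if $\bk \ne 0$, such that for all $\rho \in \R$ and $x \in \R^3$,
\begin{equation}\label{eq:det}
    \det(\rho + K(x)) = \rho^3 + 3(x_1+x_2+x_3)\rho^2 + \alpha (x_1x_2 + x_1x_3 + x_2x_3) \rho + \beta x_1x_2x_3 .
\end{equation}
\end{lemma}

\begin{proof}
Both sides of~\eqref{eq:square} are Hermitian, their diagonal entries are $S^2 = \Delta^2 + q$, and their $(j,j+1)$ entries are $tu + tv\, z_j + uv\, \bar z_{j+1}$, with indices modulo $3$.

Let $N$ be the matrix with columns $w_1,w_2,w_3$, let $G := N^*N$ be their Gram matrix, and let $X := \operatorname{diag}(x)$. The diagonal entries of $G$ equal $3$. Up to conjugation, the others are the numbers $1 + z_j + \bar z_{j+1}$, whose squared modulus $3 + 2\operatorname{Re}(z_1+z_2+z_3)$ does not depend on $j$. So the three principal $2\times2$ minors of $G$ have the same value
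\[
    \alpha := 6 - 2\operatorname{Re}(z_1+z_2+z_3),
\]
which is positive unless $\bk = 0$. Since $|w_3|^2 = 3$, the number $\beta := \det G = \alpha \operatorname{dist}(w_3, \operatorname{span}(w_1,w_2))^2$ lies in $[0,3\alpha]$. Finally, $\det(\rho + NXN^*) = \det(\rho + XG)$, and expanding in principal minors of $XG$ gives~\eqref{eq:det}.
\end{proof}

Taking $x = (tu,tv,uv)$, we obtain
\begin{equation}\label{eq:char}
    \boxed{\det(\lambda + AA^*) = \rho^3 + 3q\rho^2 + \alpha\, pW \rho + \beta\, W^2, \qquad \rho = \lambda + \Delta^2.}
\end{equation}
Inequalities between such determinants pass to the energy as follows.

\begin{lemma}[Coulson's formula]\label{lem:coulson}
Let $Y, Z$ be positive semi-definite $3\times3$ matrices. If $\det(\lambda+Y) \le \det(\lambda+Z)$ for all $\lambda > 0$, then $\Tr\sqrt Y \le \Tr\sqrt Z$. If the former inequalities are strict, so is the latter.
\end{lemma}

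\begin{proof}
For $y \ge 0$, integration by parts gives $\int_0^\infty \log(1 + y/\lambda) \lambda^{-1/2} \rd\lambda = 2\pi\sqrt y$. Summing over the eigenvalues, we find
\[
    \Tr\sqrt Z - \Tr\sqrt Y = \frac{1}{2\pi} \int_0^\infty \log \frac{\det(\lambda+Z)}{\det(\lambda+Y)} \, \frac{\mathrm d\lambda}{\sqrt\lambda}. \qedhere
\]
\end{proof}

\subsection{The pristine lattice}

The operator $H := T(1,1,1)$ is $\LL_2$-periodic, with Bloch eigenvalues $\pm m(\bk)$ on $B_2$, where $m(\bk) := |1 + \re^{\ri\bk\cdot\ba_1} + \re^{\ri\bk\cdot\ba_2}|$. The function $m$ vanishes exactly at the two Dirac points, where $\bk\cdot\ba_1 = -\bk\cdot\ba_2 = \pm2\pi/3$. Hence $0 \in \sigma(H)$. At these points the map $\bk \mapsto 1 + \re^{\ri\bk\cdot\ba_1} + \re^{\ri\bk\cdot\ba_2}$ has non-zero Jacobian, so $1/m$ is integrable. We set
\[
    M := \VTr|H| = \fint_{B_2} m, \qquad \bar\mu := \fint_{B_2} \left( \frac3m - m \right).
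\]
As $m$ is not constant and $\fint m^2 = 3$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:M}
    M < \sqrt3, \qquad \bar\mu \ge \frac3M - M > 0.
\end{equation}
Finally, $\cE(t,t,t) = -M|t| + \frac{3\mu}{4}(t-1)^2$ is minimal only at $t_* := 1 + \frac{2M}{3\mu}$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kekulé symmetry of the minimizers}\label{sec:sym}

We prove Theorem~\ref{thm:sym}. Let $(t,u,v) \in \R^3$ be a minimizer.

\medskip

\underline{First step: comparison with $(0,0,S)$.} By~\eqref{eq:energy} and~\eqref{eq:FS}, this triple would have lower energy if $p < S$. Hence $p \ge S$, and so $\Delta^2 = \frac12(3S^2-p^2) \le p^2$. In addition, $t+u = p - v \ge S - v \ge 0$, whence $t^3+u^3 \ge 0$. Adding this to the same inequality for the other two pairs, we get
\begin{equation}\label{eq:cubes}
    p\Delta^2 + 3W = t^3+u^3+v^3 \ge 0.
\end{equation}

\underline{Second step: a Kekulé competitor.} Set $a := (p-\Delta)/3$ and $b := (p+2\Delta)/3$, so that $0 \le a \le b$. The triple $(a,a,b)$ has the same $p$ and $\Delta$ as $(t,u,v)$, hence the same $S$, the same $q$ and the same elastic energy. With $\widetilde W := a^2 b \ge 0$, we thus have the polynomial identity
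\[
    (y-t)(y-u)(y-v) = (y-a)^2(y-b) + \widetilde W - W.
\]
Evaluating it at $y = \min(t,u,v) \le p/3 \le b$ shows that $\widetilde W \ge W$. If $\widetilde W = W$, it shows that $(t,u,v)$ is a permutation of $(a,a,b)$, which is our claim.

\medskip

\underline{Third step: $\widetilde W > W$ is impossible.} Assume that $\widetilde W > W$. Then $(t,u,v) \neq 0$, so $p \ge S > 0$. Let $\widetilde A$ be the matrix $A$ for the triple $(a,a,b)$. For $\bk \ne 0$ and $\lambda > 0$, formula~\eqref{eq:char}, the bounds $0 \le \beta \le 3\alpha$ and~\eqref{eq:cubes} give
\begin{align*}
    \frac{\det(\lambda + \widetilde A\widetilde A^*) - \det(\lambda + AA^*)}{\widetilde W - W}
    & = \alpha p (\lambda + \Delta^2) + \beta (W + \widetilde W) \\
    & \ge \alpha p \lambda + \frac\beta3 \left( p\Delta^2 + 3W \right) > 0.
\end{align*}
By Lemma~\ref{lem:coulson} and integration in $\bk$, we obtain $F(a,a,b) > F(t,u,v)$. Hence $\cE(a,a,b) < \cE(t,u,v)$, a contradiction. \qed

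%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The pristine phase for large \texorpdfstring{$\mu$}{mu}}\label{sec:large}

\subsection{The critical rigidity}

Let $\bn_0 := (1,1,1)/\sqrt3$, and let $\Sigma$ be the set of all other unit vectors of $\R^3$ with non-negative entries. For $\bn \in \Sigma$ we have $p(\bn) < \sqrt3 = p(\bn_0)$, and we define
\[
    \boxed{R(\bn) := 2\, \frac{F(\bn) - F(\bn_0)}{\sqrt3 - p(\bn)}, \qquad \mu_c := \sup_{\bn \in \Sigma} R(\bn).}
\]
Since $F$ and $p$ are positively homogeneous of degree one, \eqref{eq:energy} shows that for $r > 0$,
\begin{equation}\label{eq:sphere}
    \cE(r\bn) - \cE(r\bn_0) = \frac r2 \left( \sqrt3 - p(\bn) \right) \left( \mu - R(\bn) \right).
\end{equation}

Let $\mu > \mu_c$. By Theorem~\ref{thm:sym}, a non-pristine minimizer would have the form $r\bn$ with $r > 0$ and $\bn \in \Sigma$, and by~\eqref{eq:sphere} the triple $r\bn_0$ would have lower energy. So $(t_*,t_*,t_*)$ is the only minimizer, and $0 \in \sigma(t_*H)$. This proves Theorem~\ref{thm:trans}(ii), once we know that $\mu_c$ is finite.

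\subsection{An upper bound}

\begin{proposition}\label{prop:upper}
We have $R(\bn) < \bar\mu$ for all $\bn \in \Sigma$. In particular, $\mu_c \le \bar\mu < \infty$.
\end{proposition}

\begin{proof}
Write $\bn = (t,u,v)$. If we replace the non-negative weights $x = (tu,tv,uv)$ by their mean $q/3$, their sum is unchanged, while $x_1x_2+x_1x_3+x_2x_3$ and $x_1x_2x_3$ can only increase. Lemmas~\ref{lem:det} and~\ref{lem:coulson} therefore give
\[
    \Tr\sqrt{AA^*} \le \Tr\sqrt{\Delta^2 + \tfrac q3 K(1,1,1)}.
\]
By~\eqref{eq:square}, $K(1,1,1)$ is the matrix $AA^*$ associated with $H$. Averaging in $\bk$ and using $q = 1 - \Delta^2$, we find
\[
    F(\bn) \le \VTr\sqrt{\Delta^2 + \tfrac q3 H^2} = \fint_{B_2} \sqrt{\frac{m^2}{3} + \Delta^2\left(1 - \frac{m^2}{3}\right)}.
\]
The inequality $\sqrt{c^2+d} \le c + \frac{d}{2c}$ with $c = m/\sqrt3$, together with $F(\bn_0) = M/\sqrt3$, now yields
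\begin{equation}\label{eq:tangent}
    F(\bn) \le F(\bn_0) + \frac{\bar\mu}{2\sqrt3}\, \Delta^2 .
\end{equation}
It remains to note that $\bar\mu > 0$ and $\Delta^2 = \frac12(3-p^2) < \sqrt3\,(\sqrt3 - p)$.
\end{proof}

The constant $\bar\mu$ is the upper bound obtained in~\cite{GRS25}, where it is evaluated to about $1.114$. Since $R < \bar\mu$ strictly, the conclusion of (ii) also holds at $\mu = \bar\mu$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The distorted phase for small \texorpdfstring{$\mu$}{mu}}

We test $R$ on a lattice of isolated dimers. Since $F(0,0,1) = 1$ and $M < \sqrt3$ by~\eqref{eq:M}, we have
\[
    \mu_c \ge R(0,0,1) = 2\, \frac{1 - M/\sqrt3}{\sqrt3 - 1} > 0.
\]

Let $0 < \mu < \mu_c$, and choose $\bn \in \Sigma$ with $R(\bn) > \mu$. By~\eqref{eq:sphere} with $r = \sqrt3\, t_*$, the best pristine triple $(t_*,t_*,t_*)$ is not a minimizer. By Theorem~\ref{thm:sym}, every minimizer thus satisfies $0 \le t = u < v$ up to a permutation. The weights in~\eqref{eq:square} are then non-negative, so that $AA^* \ge \Delta^2 = (v-t)^2 > 0$ for all $\bk$. Hence $T$ has no spectrum in $(-\Delta,\Delta)$. This proves (i) and completes the proof of Theorem~\ref{thm:trans}. \qed

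%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Two complements}

\subsection{Configurations of arbitrary period}

As shown in~\cite{GRS25}, for large $\mu$ the constant configuration $t_*$ is the only minimizer among \emph{all} periodic real configurations $\bt$. Here is a short argument for $\mu \ge \bar\mu$, based on the same tangent bound. Let $p_x$, $S_x$, $\Delta_x$ be computed from the three amplitudes at the atom $x$, and let $p$, $S^2$, $\Delta^2$ now denote the means of $p_x$, $S_x^2$, $\Delta_x^2$ over a period cell. The energy per atom is still~\eqref{eq:energy}, with $F = \VTr|T(\bt)|$.

If $S = 1$ and $\bt$ is not the constant configuration $\bn_0$, then $p < \sqrt3$, identity~\eqref{eq:sphere} holds, and $\Delta^2 \le \frac12(3-p^2)$. As in Section~\ref{sec:large}, it is therefore enough to prove~\eqref{eq:tangent}. Let $\varepsilon > 0$ and $D := |H|/\sqrt3 + \varepsilon$. Expanding $\VTr\left( (|T|-D)D^{-1}(|T|-D) \right) \ge 0$ and using cyclicity, we get
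\[
    2F \le \VTr D + \VTr(TD^{-1}T).
\]
The vector $T\delta_x$ is supported on the three neighbours of $x$. They lie in one triangular sublattice, on which $|H|$ is the Fourier multiplier $m$. Hence, if $t,u,v$ are the amplitudes at $x$,
\[
    \langle T\delta_x, D^{-1}T\delta_x \rangle \le \sqrt3 \fint_{|\zeta_1|=|\zeta_2|=|\zeta_3|=1} \frac{|t\zeta_1+u\zeta_2+v\zeta_3|^2}{|\zeta_1+\zeta_2+\zeta_3|} = \frac{M S_x^2 + \bar\mu \Delta_x^2}{\sqrt3}.
\]
The equality holds because both sides are permutation-invariant quadratic forms in $(t,u,v)$ which agree at $(1,0,0)$ and $(1,1,1)$. Averaging over $x$ and letting $\varepsilon \to 0$ gives~\eqref{eq:tangent}.

\subsection{The linear stability bound}

Let $f_\bk(h)$ be the value of $\frac13\Tr\sqrt{AA^*}$ at the triple $(1-h,1-h,1+2h)$. The trace norm of $A$ is convex in $(t,u,v)$, and symmetric by~\eqref{eq:char}, so averaging over permutations gives $f_\bk(h) \ge f_\bk(0)$ for all real $h$. For $\bk \neq 0$, the function $f_\bk$ is smooth near $0$, because $\det A = 3 - z_1 - z_2 - z_3 \ne 0$ at $h = 0$. In particular, $f_\bk'(0) = 0$. Evaluating $R$ on the normalised triple, we find for $0 < h \le 1$ that
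\[
    \mu_c \ge \frac23 \fint_{B_6} \frac{f_\bk(h) - f_\bk(0)}{\sqrt{1+2h^2} - 1} \rd\bk - \frac23 M.
\]
The integrand is non-negative, so Fatou's lemma gives
\[
    \mu_c \ge \frac13 \fint_{B_6} f_\bk''(0) \rd\bk - \frac23 M.
\]
The right-hand side is the linear stability threshold that is evaluated numerically to about $0.888$ in~\cite{GRS25}.

%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{GRS25}

\bibitem[Cha00]{Cha00} C.~Chamon, \emph{Solitons in carbon nanotubes}, Phys. Rev. B \textbf{62} (2000), 2806--2812.

\bibitem[Cou40]{Cou40} C.~A.~Coulson, \emph{On the calculation of the energy in unsaturated hydrocarbon molecules}, Proc. Cambridge Philos. Soc. \textbf{36} (1940), 201--203.

\bibitem[FL11]{FL11} R.~L.~Frank and E.~H.~Lieb, \emph{Possible lattice distortions in the Hubbard model for graphene}, Phys. Rev. Lett. \textbf{107} (2011), 066801.

\bibitem[Fr\"o54]{Fro54} H.~Fröhlich, \emph{On the theory of superconductivity: the one-dimensional case}, Proc. R. Soc. London A \textbf{223} (1954), 296--305.

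\bibitem[GRS25]{GRS25} D.~Gontier, T.~Roussigné and É.~Séré, \emph{Peierls instability in hexagonal lattices}, arXiv:2510.24230 (2025).

\bibitem[Gut77]{Gut77} I.~Gutman, \emph{Acyclic systems with extremal Hückel $\pi$-electron energy}, Theor. Chim. Acta \textbf{45} (1977), 79--87.

\bibitem[KL87]{KL87} T.~Kennedy and E.~H.~Lieb, \emph{Proof of the Peierls instability in one dimension}, Phys. Rev. Lett. \textbf{59} (1987), 1309--1312.

\bibitem[LN95]{LN95} E.~H.~Lieb and B.~Nachtergaele, \emph{Stability of the Peierls instability for ring-shaped molecules}, Phys. Rev. B \textbf{51} (1995), 4777--4791.

\bibitem[Pei55]{Pei55} R.~E.~Peierls, \emph{Quantum Theory of Solids}, Clarendon Press, Oxford, 1955.

\bibitem[SSH79]{SSH79} W.~P.~Su, J.~R.~Schrieffer and A.~J.~Heeger, \emph{Solitons in polyacetylene}, Phys. Rev. Lett. \textbf{42} (1979), 1698--1701.

\end{thebibliography}

\end{document}
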